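\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ddc}{dd^c}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\sm}{\setminus}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Varying cone angles on klt pairs]{Monge-Ampère equations with varying cone angles on klt pairs}
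\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $(X,D)$ be a projective klt pair of dimension $n$, with effective boundary $D=\sum d_iD_i$. Write $\LS(X,D)$ for the open set where $X$ is smooth and $D$ has simple normal crossings. The Kähler-Einstein metrics of the pair, constructed in \cite{EGZ,BEGZ,BBEGZ}, are positive currents solving a degenerate Monge-Ampère equation.

When all $d_i\ge 1/2$, Guenancia \cite{Gue} proved that these metrics have cone angle $2\pi(1-d_i)$ along $D_i$ on $\LS(X,D)$, within the ample locus if $K_X+D$ is only big. He deduced this from his main result, a regularity theorem for Monge-Ampère equations in nef and big classes \cite[Theorem B]{Gue}. Guenancia and P\u{a}un \cite{GP} later removed the lower bound on the coefficients.

In these theorems the angle is the same at all points of a given component. We show that the regularity theory does not need this: \emph{the coefficients may be arbitrary smooth functions with values in $[0,1)$}.

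Fix a Kähler form $\om_X$ on $X$ and a volume form $\mu$ adapted to $(X,D)$. For each $i$, let $\sigma_i$ be the sum of the squared norms of finitely many sections of a hermitian line bundle which generate the ideal of $D_i$. Given smooth functions $a_i:X\to[0,1)$, put
\[\mu_a:=\prod\sigma_i^{\,d_i-a_i}\,\mu .\]
We say that $a=(a_i)$ is \emph{klt} if $\mu_a$ has exponents $>-1$ along the exceptional divisors of a log resolution, see \S\ref{ss:pairs}. This holds, for instance, if $a_i\le d_i$ for all $i$, or if each $a_i$ is close to $d_i$.

\begin{thma}
Let $(X,D)$ be as above, let $a$ be klt and let $\lambda\in\R$. Let $\vp$ be any solution with full Monge-Ampère mass of
\[(\om_X+\ddc\vp)^n=e^{\lambda\vp}\mu_a .\]
Then, on $\LS(X,D)$, the current $\om_X+\ddc\vp$ is a Kähler metric outside $D$, and it has cone singularities along each $D_i$ with the varying angle $2\pi(1-a_i)$.
\end{thma}

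For $a_i\equiv d_i$ and suitable $\om_X,\mu$, this is the Kähler-Einstein equation. Applied to the pair or to its log canonical model, the theorem then gives back the statements of \cite{Gue,GP}.

Let us recall what else is known. For constant angles on log smooth pairs, the estimates go back to \cite{Bre,CGP,JMR}, and \cite{DS} gives another proof for general angles. Higher regularity is studied in \cite{JMR,GP,GS}. Atiyah and LeBrun \cite{AL} asked whether the angle of an Einstein metric can vary. Oliveira and Sena-Dias \cite{OS} constructed scalar-flat Kähler surfaces with varying angle. Recently de Borbon \cite{dB} proved that the angle of a Kähler metric is constant as soon as its Ricci curvature is locally $L^2$. So Einstein metrics are confined to the constant case, and what we enlarge is the class of equations. The metrics obtained here have Ricci curvature locally in $L^p$ for every $p<2$, see \eqref{eq:ric}. We know of no earlier result showing that the solution of a Monge-Ampère equation has a prescribed non-constant angle.

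\medskip
Theorem A comes from a statement on manifolds, whose setting is that of \cite{Gue} apart from the coefficients. Let $X$ be a compact Kähler manifold of dimension $n$, and let $\theta$ be a smooth form representing a nef and big class $\alpha$. Let $E=\sum c_jE_j$, with $c_j>0$, be such that $\alpha-E$ is Kähler. Let $D=\sum_{i=1}^ND_i$ have no component in common with $E$, and assume that $D+E$ has simple normal crossing support. Choose defining sections $s_i,t_j$, smooth hermitian metrics, and a smooth volume form $dV$. Finally, let
\[a_i\in\mathcal C^\infty(X,[0,1)),\qquad b_j\in\mathcal C^\infty(X,\R),\qquad b_j>-1\ \text{ on }E_j .\]

\begin{thmb}
Let $\lambda\in\R$, and let $\vp$ be any $\theta$-psh solution with full Monge-Ampère mass of
\begin{equation}\label{eq:MA}
\MA(\vp)=\prod|t_j|^{2b_j(x)}\,\frac{e^{\lambda\vp}\,dV}{\prod|s_i|^{2a_i(x)}} .
\end{equation}
Then $\om_\vp=\theta+\ddc\vp$ is a Kähler metric on $X\sm(D\cup E)$. Let $p\in D\sm E$, and number the components so that $D_1,\dots,D_r$ are those through $p$. In coordinates centered at $p$ with $D_j=\{z_j=0\}$, put
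\[\om_a:=\sum_{j\le r}\frac{i\,dz_j\wedge d\bar z_j}{|z_j|^{2a_j(z)}}+\sum_{j>r}i\,dz_j\wedge d\bar z_j .\]
\begin{enumerate}
\item[$(i)$] There is $C>0$ such that $C^{-1}\om_a\le\om_\vp\le C\om_a$ near $p$.
\item[$(ii)$] If $a_j(p)>0$ for all $j\le r$, the coordinates can be chosen so that $\om_\vp=(1+o(1))\,\om_a$ at $p$.
\end{enumerate}
\end{thmb}

Nothing is assumed about the size of the variation of the $a_i$. They may also vanish on part of $D_i$, so that the cone singularity fades out along the divisor.

The known Laplacian estimates do not apply to \eqref{eq:MA}. Those of \cite{Pau,BBEGZ,Gue,GP} require the logarithm of the density to be a difference of quasi-psh functions. By Siu's theorem on Lelong numbers, this forces $a_i$ to be constant on $D_i$. Concretely, $\ddc(a_i\log|s_i|^2)$ contains the term $\log|s_i|^2\,\ddc a_i$, which is unbounded in directions \emph{tangent} to $D_i$. After regularization at scale $\ep$, the usual maximum principle therefore gives only a bound $\ep^{-C}$.

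We remove this loss in two steps. First we prove a gap property: a local bound $\ep^{-\kappa_0}$, with $\kappa_0$ small, improves itself to a uniform bound. The idea is to use the solution at scale $\ep$ as a barrier for the solution at scale $\ep/2$. Then we suppose that uniform bounds fail somewhere, and consider a bad point at which the potential is lowest relative to a fixed Kähler current. Near that point the exponent turns out to be arbitrarily small, which contradicts the gap property.

Three devices are borrowed. The treatment of quasi-psh terms is P\u{a}un's \cite{Pau}, the auxiliary function $\sum|s_i|^{2\kappa}$ comes from \cite{GP}, and the stability argument of \S\ref{ss:reg} is that of Guedj, Lu and Zeriahi \cite{GLZ}.

The interval $[0,1)$ is the natural range for the statement. At the value $1$ the density leaves $L^p$, $p>1$. For a negative value and $n\ge2$, the quasi-isometry class of $\om_a$ changes under $z_2\mapsto z_2+z_1$, so $(i)$ cannot hold in all adapted coordinates. We do fall short of the most general statement in one respect: as in \cite{Gue}, the class is nef. This is used only for the regularization and for the polynomial bound of Lemma \ref{lem:crude}. For recent work on regularity in non-nef classes, see \cite{GM}.

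\section{Monge-Ampère equations in big cohomology classes}

We write $\ddc=i\partial\bar\partial$, and $\Delta_g=\tr_g\ddc$ for a Kähler form $g$. Classes of divisors are normalized by the Poincaré-Lelong formula for this $\ddc$.

\subsection{Solutions with $L^p$ density}
Let $\theta$ represent a big class $\alpha$, and let $V_\theta$ be the largest non-positive $\theta$-psh function. For $\theta$-psh $\vp$, let $\MA(\vp)$ be the non-pluripolar product $\langle(\theta+\ddc\vp)^n\rangle$. We say that $\vp$ has \emph{full mass} if $\int_X\MA(\vp)=\vol(\alpha)$. We use the following results.

\begin{theo}\label{thm:known}
Let $p>1$.
\begin{enumerate}
\item[$(a)$] \textup{\cite[Theorems 3.1 and 4.1]{BEGZ}} Let $h\ge0$ be in $L^p$, with $\int h\,dV=\vol(\alpha)$. There is a unique $\theta$-psh function $w$ with $\sup w=0$ and $\MA(w)=h\,dV$. It satisfies $w\ge V_\theta-M$, where $M$ depends only on $\theta$, $dV$, $p$ and a bound for $\|h\|_p$.
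\item[$(b)$] \textup{\cite[Theorem D]{DDGHKZ}} This solution is continuous on the ample locus of $\alpha$.
\item[$(c)$] \textup{\cite[Theorem 1.1]{DDL}} If $\alpha$ is also nef, a function $\vp$ with full mass has zero Lelong numbers. Hence $e^{-\vp}\in L^q$ for all $q<\infty$, by Skoda's theorem.
\item[$(d)$] \textup{\cite{Wan}} Let $w$ be a continuous psh function on a ball, with bounded Laplacian, such that $(\ddc w)^n$ has a positive Hölder continuous density. Then $w$ is of class $\mathcal C^{2,\beta}$ for some $\beta>0$, with interior estimates in terms of these bounds.
\end{enumerate}
\end{theo}

\subsection{Subsolutions}
The next lemma is standard.

\begin{lemm}\label{lem:sub}
Let $\theta'$ represent a Kähler class, and let $\psi$ be a smooth $\theta'$-psh solution of $(\theta'+\ddc\psi)^n=e^\psi h\,dV$, with $h>0$. If $v$ is $\theta'$-psh and $\langle(\theta'+\ddc v)^n\rangle\ge e^vh\,dV$, then $v\le\psi$.
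\end{lemm}

\begin{proof}
The bounded function $v'=\max(v,\psi)$ satisfies the same inequality as $v$. Integrating gives $\int e^{v'}h\,dV\le\int\theta'^n=\int e^\psi h\,dV$. Since $v'\ge\psi$, we get $v'=\psi$.
\end{proof}

\section{Cone singularities with varying angles}

\subsection{The model metric}
A Kähler metric defined outside $D$ has \emph{cone singularities with angles $2\pi(1-a_i)$} if it satisfies conclusion $(i)$ of Theorem B near each point of $D$ under consideration. This does not depend on the coordinates. Indeed, since $0\le a_i<1$, the form $\om_a$ is locally equivalent to
\[\om+\sum|s_i|^{-2a_i}\,i\nabla s_i\wedge\overline{\nabla s_i},\]
where $\om$ is any Kähler form and $\nabla$ is the Chern connection.

\subsection{Reduction of Theorem A to Theorem B}\label{ss:pairs}
Let $\Omega$ be a local generator of $\mathcal O_X(m(K_X+D))$, and let $h$ be a smooth metric on this line bundle. The associated adapted volume form is $\mu=|\Omega\wedge\overline\Omega|^{1/m}/|\Omega|_h^{2/m}$.

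Choose a log resolution $\pi:X'\to X$ of the pair and of the ideals of the $D_i$, obtained by blowing up centers lying over $X\sm\LS(X,D)$. Let $s_i$ define the strict transforms of the $D_i$, and let $t_j$ define the exceptional divisors $E_j$. Then $\pi^*\sigma_i$ is the product of $|s_i|^2\prod_j|t_j|^{2m_{ij}}$ and a smooth positive function. If $e_j>-1$ is the discrepancy of $E_j$, it follows that
\[\pi^*\mu_a=\prod|t_j|^{2b_j}\prod|s_i|^{-2a_i\circ\pi}\,dV,\qquad b_j=e_j+\sum_im_{ij}(d_i-a_i\circ\pi),\]
with $dV$ smooth and positive. We call $a$ klt if $b_j>-1$ on $E_j$ for all $j$, for some such $\pi$.

The class $\alpha=\pi^*\{\om_X\}$ is nef and big. There is an effective exceptional divisor whose opposite is $\pi$-ample, so $\alpha-\sum c_jE_j$ is Kähler for suitable $c_j>0$. Thus $\vp\circ\pi$ solves an equation of the form \eqref{eq:MA}. As $\pi$ is an isomorphism over $\LS(X,D)$, Theorem A follows from Theorem B.

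\subsection{Set-up for the main result}\label{ss:setup}
From now on we are in the setting of Theorem B. Rescaling $\theta$, $\vp$, $E$ and $dV$, we may assume that $\nu:=1-\lambda\ge0$. Rescaling the hermitian metrics multiplies the density by a smooth positive function, so we may also assume that $|s_i|^2,|t_j|^2\le1/2$. Put
\[a^*:=\max_i\sup_Xa_i<1,\qquad f:=\prod|t_j|^{2b_j}\prod|s_i|^{-2a_i},\qquad F:=e^{-\nu\vp}f .\]
The equation reads $\MA(\vp)=e^\vp F\,dV$. Its right-hand side has density in $L^p$ for some $p>1$, by Theorem \ref{thm:known}$(c)$. Hence $\vp\ge V_\theta-C$, and $\vp$ is continuous on $X\sm E$, which is contained in the ample locus.

Since $\alpha-E$ is Kähler, there are a Kähler form $\om$ on $X$ and a $\theta$-psh function $\rho\le0$, smooth on $X\sm E$ with logarithmic poles along $E$, such that $\theta+\ddc\rho=\om$ on $X\sm E$. For small $\delta>0$ the function $(1-\delta)\rho$ is still $\theta$-psh, so $V_\theta\ge(1-\delta)\rho$. Therefore
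\begin{equation}\label{eq:u}
u:=\vp-\rho\quad\text{is continuous on $X\sm E$ and has compact sublevel sets.}
\end{equation}

\section{Proof of Theorem B}

\subsection{Regularization}\label{ss:reg}
By Demailly's theorem \cite{Dem}, there are smooth functions $\tau_k$ decreasing to $\vp$ with $\ddc\tau_k\ge-C\om$. For $0<\ep\le1/2$, set
\[L:=-\log\ep^2,\qquad q_i:=|s_i|^2+\ep^2,\qquad\ell_i:=\log q_i\in[-L,0],\]
\[f_\ep:=\prod(|t_j|^2+\ep^2)^{b_j}\prod q_i^{-a_i},\qquad F_{\ep,k}:=e^{-\nu\tau_k}f_\ep .\]
The class of $\theta_k:=\theta+\om/k$ is Kähler. By the theorem of Aubin and Yau, there is a smooth function $\vp_{\ep,k}$ such that $g=g_{\ep,k}:=\theta_k+\ddc\vp_{\ep,k}$ is a Kähler form and
\begin{equation}\label{eq:MAe}
g^n=e^{\vp_{\ep,k}}F_{\ep,k}\,dV .
\end{equation}
Constants will never depend on $\ep$ or $k$. The phrase ``for small parameters'' means ``for $\ep$ and $1/k$ small enough'', and $o(1)$ refers to $(\ep,1/k)\to0$.

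\begin{prop}\label{prop:approx}
We have $V_\theta-C\le\vp_{\ep,k}\le C$. There is $\gamma\in(0,1]$ such that, on each compact set $K\subset X\sm E$,
\[\sup_K|\vp_{\ep,k}-\vp|=o(1),\qquad\sup_K|\vp_{\ep,k}-\vp_{\ep/2,k}|\le C_K\,\ep^\gamma .\]
\end{prop}

\begin{proof}
For some $b^*\in[0,1)$, all the $F_{\ep,k}$ are bounded by $Ce^{-\nu\vp}\prod|s_i|^{-2a^*}\prod|t_j|^{-2b^*}$. This function lies in $L^{p'}$ for some $p'>1$. Fix $p\in(1,p')$. Dominated convergence gives $\|F_{\ep,k}-F\|_p=o(1)$. Where all the $|s_i|^2$ and $|t_j|^2$ are at least $\ep$, we have $f_\ep/f_{\ep/2}=1+O(\ep)$. The remaining set has volume $O(\ep)$. Hölder's inequality then gives
\[\|F_{\ep,k}-F_{\ep/2,k}\|_p\le C\ep^{n\gamma},\qquad n\gamma:=1/p-1/p' .\]

Apply Theorem \ref{thm:known}$(a)$ to a multiple of $1+h$. For every $h\ge0$ with $\|h\|_p\le1$, we obtain a $\theta$-psh function $w$ with
\begin{equation}\label{eq:w}
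V_\theta-C\le w\le V_\theta,\qquad\MA(w)\ge c\,h\,dV,
\end{equation}
where $c,C>0$ are uniform. Taking for $h$ a fixed multiple of $F_{\ep,k}$, we see that $w-C$ is a subsolution of \eqref{eq:MAe}. Lemma \ref{lem:sub} gives the lower bound for $\vp_{\ep,k}$. The integral of \eqref{eq:MAe} is bounded, and $F_{\ep,k}$ is bounded below on a fixed ball. So the mean of $\vp_{\ep,k}$ on that ball is bounded above, and hence so is $\sup_X\vp_{\ep,k}$.

Now let $(v,F')$ be either $(\vp,F)$ or some $(\vp_{\ep',k},F_{\ep',k})$, and put $\delta:=\|F'-F_{\ep,k}\|_p^{1/n}$. We claim that
\begin{equation}\label{eq:stab}
v\le\vp_{\ep,k}+C\delta\,(1-V_\theta).
\end{equation}
By the bounds just proved, we may assume that $\delta$ is small. If $\delta=0$, Lemma \ref{lem:sub} applies directly. Otherwise take $w$ as in \eqref{eq:w} for $h=\delta^{-n}|F'-F_{\ep,k}|$, and set
\[v':=(1-A\delta)v+A\delta(w-A').\]
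Here $A$ and $A'$ are uniform constants with $cA^n\ge e^{\sup v}$ and $A'\ge\sup(w-v)+2n$. For $A\delta\le1/2$ we have $v'\le v+n\log(1-A\delta)$. Therefore
\[\langle(\theta_k+\ddc v')^n\rangle\ge\big((1-A\delta)^ne^vF'+cA^n|F'-F_{\ep,k}|\big)dV\ge e^{v'}F_{\ep,k}\,dV .\]
Lemma \ref{lem:sub} gives $v'\le\vp_{\ep,k}$, which implies \eqref{eq:stab}.

Used in both directions for $\ep$ and $\ep/2$, inequality \eqref{eq:stab} gives the last estimate of the proposition. It also gives $\vp_{\ep,k}\ge\vp-o(1)$ on $K$. Any $L^1$ limit $\psi$ of the $\vp_{\ep,k}$ thus satisfies $\psi\ge\vp$, as well as $\int e^\psi F\,dV=\vol(\alpha)=\int e^\vp F\,dV$. So $\psi=\vp$. Hartogs' lemma and the continuity of $\vp$ then give $\vp_{\ep,k}\le\vp+o(1)$ on $K$.
\end{proof}

We measure $g$ against the regularized model:
\[\om_\ep:=\om+\sum q_i^{-a_i}\,i\nabla s_i\wedge\overline{\nabla s_i},\qquad T=T_{\ep,k}:=\tr_{\om_\ep}g .\]
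On compact subsets of $X\sm E$, the functions $\vp_{\ep,k}$ and $\tau_k$ are uniformly bounded, so $g^n/\om_\ep^n$ is bounded above and below. On such sets we therefore have
\begin{equation}\label{eq:det}
C^{-1}\le T\le C(\tr_g\om_\ep)^{n-1},\qquad\om\le\om_\ep\le CT^{n-1}g .
\end{equation}
Our goal is to bound $T$ locally on $X\sm E$. We also put $u_{\ep,k}:=\vp_{\ep,k}-\rho$. This function is bounded below, tends to $u$ locally uniformly on $X\sm E$, and satisfies
\begin{equation}\label{eq:lapu}
\Delta_gu_{\ep,k}\le n-\tr_g\om .
\end{equation}

\subsection{Laplacian estimates}
The classical argument gives a polynomial bound.

\begin{lemm}\label{lem:crude}
On each compact set $K\subset X\sm E$ we have $\log T\le C_KL$.
\end{lemm}

\begin{proof}
Write $\log(g^n/\om^n)=\vp_{\ep,k}-\nu\tau_k+G$, where $|G|\le CL$ and $\ddc G\ge-C\ep^{-2}\om$. The Aubin-Yau inequality reads
\[\Delta_g\log\tr_\om g\ge\frac{\Delta_\om\log(g^n/\om^n)}{\tr_\om g}-C\tr_g\om .\]
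Following \cite{Pau}, we apply $\tr_\om\Theta\le\tr_\om g\cdot\tr_g\Theta$ to the form $\Theta=\ddc\tau_k+C\om\ge0$. With \eqref{eq:lapu}, and for a large constant $A$, the function $H=\log\tr_\om g+\nu\tau_k-Au_{\ep,k}$ satisfies
\[\Delta_gH\ge\tr_g\om-C-\frac{C\ep^{-2}}{\tr_\om g}.\]
It tends to $-\infty$ along $E$, so it attains its maximum on $X\sm E$. At that point, either $\tr_\om g\le1$ or $\tr_g\om\le C\ep^{-2}$. Since $\tr_\om g\le n(g^n/\om^n)(\tr_g\om)^{n-1}$, in both cases $\log\tr_\om g+\nu\tau_k\le CL$ there. Hence $H\le CL$ everywhere, and it remains to note that $T\le\tr_\om g$.
\end{proof}

For finer estimates we avoid the curvature of $\om_\ep$ and work with coordinate vector fields. Call a chart $U\Subset X\sm E$ \emph{adapted} if its coordinates extend beyond $\overline U$ and each $D_i$ meeting $\overline U$ is a coordinate hyperplane. Put $\psi_j:=a_i\ell_i$ if $\{z_j=0\}=D_i$, and $\psi_j:=0$ for the other indices. On $U$, the form $\om_\ep$ is uniformly equivalent to $\sum e^{-\psi_j}\,i\,dz_j\wedge d\bar z_j$. Hence the functions
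\[h_j:=e^{\psi_j}g_{j\bar j}\qquad\text{satisfy}\qquad\big|\max_j\log h_j-\log T\big|\le C .\]

\begin{lemm}\label{lem:key}
Let $\Lambda\ge L$. Let $\chi$ be a smooth function on $[-L,0]$ with $0\le\chi'\le1$ and $\chi''\ge1/\Lambda$, and put $\Psi=\sum_i\chi(\ell_i)$. On an adapted chart, for every $j$,
\[\Delta_g\big(\log h_j+\Psi+\nu\tau_k\big)\ge-C\Lambda\,\tr_g\om ,\]
where $C$ does not depend on $\chi$ or $\Lambda$.
\end{lemm}

\begin{proof}
For a non-vanishing holomorphic vector field $V$, the Bochner formula gives
\begin{equation}\label{eq:bochner}
\Delta_g\log|V|_g^2\ge-\Ric(V,\overline V)/|V|_g^2 .
\end{equation}
We take $V=\partial/\partial z_j$. By \eqref{eq:MAe},
\[\log\det(g_{l\bar m})=\vp_{\ep,k}-\nu\tau_k-\sum_l\psi_l+R_\ep,\]
with $R_\ep$ uniformly bounded in $\mathcal C^2$.

Suppose that $\{z_l=0\}=D_i$ with $l\ne j$. Then $q_i=|z_l|^2e^\eta+\ep^2$ with $\eta$ smooth, so $\partial_jq_i$ and $\partial_j\partial_{\bar j}q_i$ are $O(q_i)$. It follows that $(\psi_l)_{j\bar j}=O(L)$. As $(\vp_{\ep,k})_{j\bar j}\ge-C$, we obtain
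\begin{equation}\label{eq:step}
\Delta_g\log g_{j\bar j}\ge-\frac{CL+(\psi_j+\nu\tau_k)_{j\bar j}}{g_{j\bar j}} .
\end{equation}

Next, $\ddc\ell_i\ge-C\om$. Since $a_i\ge0$, the Cauchy-Schwarz inequality gives
\begin{align}
\ddc(a_i\ell_i)&=a_i\,\ddc\ell_i+2\operatorname{Re}(i\partial a_i\wedge\bar\partial\ell_i)+\ell_i\,\ddc a_i\ge-\Lambda^{-1}i\partial\ell_i\wedge\bar\partial\ell_i-C\Lambda\om,\label{eq:hess}\\
\ddc\chi(\ell_i)&\ge\Lambda^{-1}i\partial\ell_i\wedge\bar\partial\ell_i-C\om.\notag
\end{align}
So, for $C$ large, the forms
\[\Theta_0=\ddc\Psi+C\Lambda\om\qquad\text{and}\qquad\Theta=\Theta_0+\ddc(\psi_j+\nu\tau_k)\]
are both semipositive. Hence $(\psi_j+\nu\tau_k)_{j\bar j}\le\Theta_{j\bar j}\le g_{j\bar j}\tr_g\Theta$. We also have $1/g_{j\bar j}\le C\tr_g\om$. Inserting these two bounds in \eqref{eq:step} proves the lemma.
\end{proof}

We now fix the exponents
\[\kappa_1:=\min\Big(\frac\gamma2,\frac{1-a^*}{4n}\Big),\qquad\kappa:=\frac{\kappa_1}8,\qquad\kappa_0:=\frac{\kappa_1}{4n},\]
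and set
\[\Phi_\ep:=\sum q_i^\kappa,\qquad\widehat\om_\ep:=\om+\sum q_i^{\kappa-1}\,i\nabla s_i\wedge\overline{\nabla s_i}\ \ge\ \om_\ep .\]
The volume form $\widehat\om_\ep^{\,n}$ is uniformly equivalent to $\prod q_i^{\kappa-1}\om^n$. A direct computation gives
\begin{equation}\label{eq:Phi}
\ddc\Phi_\ep\ge\kappa^2\,\widehat\om_\ep-C\om .
\end{equation}
Lemma \ref{lem:key} applies to $\Psi=\Phi_\ep$, with $\chi(\ell)=e^{\kappa\ell}$ and $\Lambda=\kappa^{-2}\ep^{-2\kappa}$.

\subsection{A gap property}

\begin{prop}\label{prop:gap}
Let $x_0\in X\sm E$. Assume that $T\le\ep^{-\kappa_0}$ on a fixed neighborhood of $x_0$, for small parameters. Then $T$ is uniformly bounded on a smaller neighborhood, for small parameters.
\end{prop}

\begin{proof}
We work on a ball $B_R$ centered at $x_0$ in an adapted chart, on which the assumption holds. We fix a large $k$ and drop it from the notation. Put
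\[H_\ep:=\max_j\log h_j+2\Phi_\ep+\nu\tau,\qquad M(\ep,r):=\sup_{B_r}H_\ep .\]
Then $H_\ep=\log T_\ep+O(1)$. We claim that, for $\ep$ small and $\ep^\kappa<r\le R$,
\begin{equation}\label{eq:iter}
M(\ep/2,\,r-\ep^\kappa)\le M(\ep,r)+C\ep^{\kappa_1/6}.
\end{equation}

Let $g,\psi,H$ be the metric, the potential and the function $H_\ep$ at parameter $\ep$. Let $g',\psi',H',q_i'$ be the corresponding objects at parameter $\ep/2$. Put
\[d=\ep^\kappa,\qquad A=\ep^{-\kappa_1},\qquad B=C_1L/d^2 .\]
Given $y\in B_{r-d}$, consider on the closed ball $|z-y|\le d$ the function
\[W:=H'-A(\psi'-\psi)-B|z-y|^2 .\]
We have $-C\le H'\le CL$, and $A|\psi'-\psi|\le C\ep^{\gamma/2}$ by Proposition \ref{prop:approx}. So, if $C_1$ is large, $W$ is smaller on the boundary than at $y$. It therefore attains its maximum at an interior point $x$.

Choose $j$ realizing the maximum in the definition of $H'(x)$, and apply $\Delta_{g'}$. By Lemma \ref{lem:key}, inequality \eqref{eq:Phi} and the identity $\Delta_{g'}(\psi'-\psi)=n-\tr_{g'}g$, we get at $x$
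\[\kappa^2\tr_{g'}\widehat\om_{\ep/2}+A\,(\tr_{g'}g-n)\le C(\ep^{-2\kappa}+B)\,\tr_{g'}\om .\]
The assumption and \eqref{eq:det} give $\om\le C\ep^{-\kappa_1/4}g$. Since $2\kappa=\kappa_1/4$, the right-hand side is at most
\[CL\,\ep^{-\kappa_1/2}\tr_{g'}g\le\ep^{\kappa_1/3}A\,\tr_{g'}g .\]
Hence, at $x$,
\begin{equation}\label{eq:two}
\tr_{g'}g\le n+C\ep^{\kappa_1/3},\qquad\tr_{g'}\widehat\om_{\ep/2}\le CA .
\end{equation}

The second inequality keeps $x$ away from $D$. Indeed, it implies $\widehat\om_{\ep/2}^{\,n}\le CA^ng'^n$, and so
\[\prod_i(q_i')^{1-a^*-\kappa}\ge C^{-1}\ep^{n\kappa_1}\ge C^{-1}\ep^{(1-a^*)/4}.\]
As $q_i'\le1$ and $1-a^*-\kappa\ge(1-a^*)/2$, each $q_i'(x)$ is at least $C^{-1}\ep^{1/2}$. Thus $q_i/q_i'=1+O(\ep)$ at $x$. The weights $\psi_j$ and the function $\Phi$ therefore change by $O(\ep)$ at $x$ between the two parameters, and \eqref{eq:MAe} gives $g^n/g'^n=1+O(\ep^\gamma)$ there.

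Let $\xi_1,\dots,\xi_n$ be the eigenvalues of $g$ with respect to $g'$ at $x$. The first inequality of \eqref{eq:two} now yields
\[\sum_l(\xi_l-1-\log\xi_l)\le C\ep^{\kappa_1/3},\]
so $\xi_l=1+O(\ep^{\kappa_1/6})$ for all $l$. Consequently $H'(x)\le H(x)+C\ep^{\kappa_1/6}$. Finally, $W(y)\le W(x)$ gives $H'(y)\le H'(x)+C\ep^{\gamma/2}$. This proves \eqref{eq:iter}.

Choose $\ep_1$ so small that \eqref{eq:iter} holds for $\ep\le\ep_1$ and that $\sum_{m\ge0}(2^{-m}\ep_1)^\kappa\le R/2$. Any $\ep\le\ep_1$ has the form $2^{-m}\ep'$ with $\ep'\in(\ep_1/2,\ep_1]$. By assumption, $M(\ep',R)\le C\log(1/\ep_1)$. The errors in \eqref{eq:iter} form a geometric series, so $M(\ep,R/2)$ is bounded independently of $\ep$ and $k$.
\end{proof}

\subsection{End of the proof of $(i)$}
Call a point of $X\sm E$ \emph{good} if $T$ is uniformly bounded near it for small parameters. The set $\Sigma$ of the other points is closed in $X\sm E$.

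\begin{prop}\label{prop:empty}
The set $\Sigma$ is empty.
\end{prop}

\begin{proof}
Suppose not. By \eqref{eq:u}, the function $u$ attains its minimum $m$ over $\Sigma$ at a point $x_0$. Let $K$ be the compact set $\{u\le m+1\}$.

\medskip\noindent\emph{Step 1: gluing the charts.}
Cover $K$ by finitely many open sets $U'_\beta\Subset U_\beta$, where the $U_\beta$ are adapted charts. Let $C_1\ge1$ be such that $|\max_j\log h_j^\beta-\log T|\le C_1$ on each $U_\beta$. Choose smooth functions $\eta_\beta\le0$ that vanish on $U'_\beta$ and equal $-3C_1$ near $\partial U_\beta$. On $\bigcup U_\beta'$, define
\[\mathcal H(x):=\max\big\{\log h_j^\beta(x)+\eta_\beta(x)\ ;\ x\in U_\beta,\ 1\le j\le n\big\}.\]
A chart does not contribute to this maximum near its boundary. So $\mathcal H$ is continuous, and $|\mathcal H-\log T|\le C_1$. Moreover, at each point, $\mathcal H$ is touched from below by one of the smooth functions $\log h_j^\beta+\eta_\beta$.

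\medskip\noindent\emph{Step 2: the maximum principle.}
Let $c,\delta\in(0,1)$. We use Lemma \ref{lem:key} with
\[\chi(\ell)=\frac{c\,(\ell+L)^2}{2L},\qquad\Lambda=\frac Lc .\]
The corresponding function $\Psi$ satisfies $0\le\Psi\le NcL/2$. On the compact set $K_\delta=\{m-\delta\le u\le m+1\}$, consider
\[H:=\mathcal H+\Psi+\Phi_\ep+\nu\tau_k-AL\,(u_{\ep,k}-m+\delta).\]
The constant $A$ will depend on $c$ and $K$, but \emph{not on $\delta$}. We claim that, for fixed $c$ and $\delta$,
\begin{equation}\label{eq:claim}
\sup_{K_\delta}H\le\big(Nc/2+o(1)\big)L .
\end{equation}
Let $x$ be a maximum point of $H$. Since $u_{\ep,k}\to u$ uniformly on $K$, the last term of $H$ is at most $o(1)L$ on $K_\delta$. There are three cases.

If $u(x)=m+1$, Lemma \ref{lem:crude} gives $H(x)\le(C_K+N-A+o(1))L$. This is negative for $A>C_K+N$ and small parameters.

Suppose that $u(x)=m-\delta$. By the choice of $m$, the compact set $\{u=m-\delta\}$ consists of good points. So $\mathcal H$ is uniformly bounded on it, and \eqref{eq:claim} holds.

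Otherwise $x$ is an interior point of $K_\delta$. By Step 1, Lemma \ref{lem:key}, \eqref{eq:Phi} and \eqref{eq:lapu}, we have at $x$
\[0\ge-C\,\frac Lc\,\tr_g\om+\kappa^2\tr_g\widehat\om_\ep+AL\,(\tr_g\om-n).\]
For $A\ge C/c$, this gives $\tr_g\om_\ep\le\tr_g\widehat\om_\ep\le CAL$. By \eqref{eq:det}, $\mathcal H(x)=O(\log L)$, and \eqref{eq:claim} holds again.

\medskip\noindent\emph{Step 3: conclusion.}
On the neighborhood $\{|u-m|<\delta\}$ of $x_0$, inequality \eqref{eq:claim} gives
\[\log T\le\big(Nc/2+2A\delta+o(1)\big)L .\]
Choose first $c$, which fixes $A$, and then $\delta$, so that $Nc+4A\delta<\kappa_0$. Since $L=2\log(1/\ep)$, we get $T\le\ep^{-\kappa_0}$ near $x_0$ for small parameters. By Proposition \ref{prop:gap}, the point $x_0$ is good. This is a contradiction.
\end{proof}

Near each point of $X\sm E$ we now have $g_{\ep,k}\le C\om_\ep\le C'\om_a$ for small parameters. Passing to the weak limit gives $\om_\vp\le C'\om_a$.

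Outside $D\cup E$, the function $\vp$ thus has bounded Laplacian, and the density in \eqref{eq:MA} is positive and Hölder continuous. By Theorem \ref{thm:known}$(d)$ and Schauder theory, $\vp$ is smooth there. Finally, $\om_\vp^n/\om_a^n$ is locally bounded below on $X\sm E$, so the upper bound for $\om_\vp$ implies the lower bound. This proves $(i)$.

\subsection{The metric along the divisor: proof of $(ii)$}
Let $p$ and the coordinates be as in Theorem B, with $r\ge1$. Put $a_j=0$ for $j>r$, and write $g=\om_\vp$. Let $G$ be the matrix with entries
\[G_{j\bar l}=|z_j|^{a_j}|z_l|^{a_l}g_{j\bar l}.\]
By $(i)$, both $G$ and $G^{-1}$ are bounded. By \eqref{eq:MA}, $\log\det G-\lambda\vp$ is smooth near $p$, so $\det G$ has a limit at $p$.

We will show that $G$ tends at $p$ to a block diagonal matrix, with $r$ blocks of size one and one block of size $n-r$. Rescaling $z_1,\dots,z_r$ and changing $z_{r+1},\dots,z_n$ linearly then gives $(ii)$. As in the Evans-Krylov theorem, we use that the coefficients of the metric are subsolutions.

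\medskip\noindent\emph{Step 1: subharmonic functions.}
Outside $D$, the form $\ddc(a_j\log|z_j|^2)$ has $g$-norm $O(|z_j|^{a_j-1})$, for $j\le r$. So the equation gives
\begin{equation}\label{eq:ric}
|\Ric(g)|_g\le C\sum_{j\le r}|z_j|^{a_j-1}.
\end{equation}
The right-hand side belongs to $L^q(\om_a^n)$ for all $q<2$, as stated in the introduction.

Let $v\in\C^n$ be either one of the first $r$ basis vectors, or a non-zero combination of the last $n-r$. Put $h_v=G(v,\bar v)$. By \eqref{eq:bochner} and \eqref{eq:ric},
\[\Delta_g\log h_v\ge-C\sum_{j\le r}|z_j|^{a_j-1},\qquad\text{while}\qquad\Delta_g|z_j|^{2\kappa}\ge C^{-1}|z_j|^{2\kappa+2a_j-2}.\]
Since $2\kappa<1-a^*$, the bounded function
\[w_v:=\log h_v+\sum_{j\le r}|z_j|^{2\kappa}\]
is $g$-subharmonic near $p$, outside $D$. Put $P_v:=\limsup_{z\to p}w_v=\limsup_{z\to p}\log h_v$.

\medskip\noindent\emph{Step 2: rescaling.}
Let $\beta_j=1-a_j(p)$. Set $z_j=\delta^{1/\beta_j}\zeta_j$, and let $g_\delta$ be the metric $\delta^{-2}g$ in the coordinates $\zeta$. For bounded $\zeta$, the function $a_j-a_j(p)$ is $O(\delta)$, together with its derivatives. We have
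\[(g_\delta)_{j\bar l}=m_jm_l\,G_{j\bar l},\qquad m_j=|\zeta_j|^{-a_j}\,\delta^{(a_j(p)-a_j)/\beta_j},\]
and the last factor of $m_j$ tends smoothly to $1$ as $\delta\to0$.

Let $Y=\C^n\sm\{\zeta_1\cdots\zeta_r=0\}$. On compact subsets of $Y$, the metrics $g_\delta$ are uniformly equivalent to the Euclidean one. In the coordinates $\zeta$, the function $\vp-\vp(p)$ tends to $0$, and so does its complex Hessian. By Theorem \ref{thm:known}$(d)$ and Schauder theory, a subsequence of $g_\delta$ converges smoothly on $Y$ to a Kähler metric $g_\infty$.

The determinant of $g_\infty$ is a constant multiple of $\prod|\zeta_j|^{-2a_j(p)}$, so $g_\infty$ is Ricci-flat. Let $G_\infty$ and $h_{v,\infty}$ be the corresponding limits of $G$ and $h_v$. The function $\log h_{v,\infty}$ is $g_\infty$-subharmonic and is at most $P_v$.

\medskip\noindent\emph{Step 3: the upper bound $P_v$ is attained.}
On the closed unit ball, let
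\[b:=\frac1{2r}\sum_{j\le r}|\zeta_j|^{2\kappa}-|\zeta|^2 .\]
Then $b(0)=0$ and $b\le1/2$, and $b\le-1/2$ on the unit sphere. Moreover,
\[\Delta_{g_\delta}b\ge C^{-1}\sum_{j\le r}|\zeta_j|^{2\kappa+2a_j-2}-C .\]
So there is $r_0\in(0,1/n)$, independent of $\delta$, such that $\Delta_{g_\delta}b>0$ wherever $\min_{j\le r}|\zeta_j|<r_0$. Let $K_0\subset Y$ be the compact part of the ball where $\min_{j\le r}|\zeta_j|\ge r_0$.

Fix $\eta>0$. The function $w_v+\eta b$ is bounded, and it is subharmonic outside $K_0\cup D$. Its supremum over the ball is therefore at most its supremum over the union of $K_0$ and the sphere. To discard $D$ here, one adds a small multiple of the pluriharmonic function $\log|\zeta_1\cdots\zeta_r|$.

The supremum over the ball is at least $P_v$, by definition of $P_v$. On the sphere, the function is smaller than $P_v-\eta/4$ for small $\delta$. Hence $\sup_{K_0}w_v\ge P_v-\eta/2$ for small $\delta$. Letting $\delta$ and then $\eta$ tend to $0$, we find that $\log h_{v,\infty}$ takes the value $P_v$ on $K_0$. Since $Y$ is connected, the strong maximum principle gives $h_{v,\infty}\equiv e^{P_v}$.

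\medskip\noindent\emph{Step 4: the limit.}
By Step 3, the locally defined holomorphic vector fields $V_j=\zeta_j^{a_j(p)}\partial/\partial\zeta_j$ have constant $g_\infty$-length. On a Ricci-flat manifold $\Delta|V|^2=|\nabla V|^2$, so they are parallel. Thus $g_\infty(V_j,\overline{V_l})$ is locally constant.

For $j\le r$ and $l\ne j$, continuation around $\{\zeta_j=0\}$ multiplies this constant by $e^{2\pi ia_j(p)}\ne1$. So it vanishes. Therefore $G_\infty$ is a constant block diagonal matrix, with $G_\infty(v,\bar v)=e^{P_v}$ and $\det G_\infty=\lim_p\det G$.

Let $G_*$ be any limit point of $G(z)$ as $z\to p$. By definition of $P_v$, each diagonal block of $G_*$ is at most the corresponding block of $G_\infty$. Also $\det G_*=\det G_\infty$. By Fischer's inequality, the determinant of a positive matrix is at most the product of the determinants of its diagonal blocks, with equality only if the matrix is block diagonal. Hence $G_*=G_\infty$. This proves $(ii)$ and completes the proof of Theorem B.

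\subsection{Angles depending on the scale}
The proof of $(i)$ also allows the angle to depend on the distance to the divisor.

\begin{theo}\label{thm:gen}
Let $A_i(x,\ell)$ be smooth functions on $X\times(-\infty,0]$. Assume that
\[0\le\partial_\ell A_i\le a^*<1,\qquad\partial_\ell^2A_i\ge0,\]
and that the derivatives of $\partial_\ell A_i$ of order at most two are bounded. Normalize $|s_i|^2\le1/2$, and replace $|s_i|^{-2a_i}$ by $e^{-A_i(x,\log|s_i|^2)}$ in \eqref{eq:MA}. Then any solution with full mass defines a Kähler metric on $X\sm(D\cup E)$. Locally on $X\sm E$, this metric is equivalent to
\[\om+\sum e^{-A_i(x,\log|s_i|^2)}\,i\nabla s_i\wedge\overline{\nabla s_i}.\]
\end{theo}

\begin{proof}
Replace $a_i\ell_i$ by $\psi=A_i(x,\ell_i)$ throughout the proof of $(i)$. That proof uses the following properties of $\psi$.
\begin{itemize}
\item We have $a^*\ell_i-C\le\psi\le C$, and $\psi$ is non-decreasing and uniformly Lipschitz in $\ell_i$.
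\item We have $|\ddc\psi|_\om\le C\ep^{-2}$, and $\psi_{j\bar j}=O(L)$ for the coordinate vector fields tangent to $D_i$.
\item The lower bound in \eqref{eq:hess} holds.
\end{itemize}
The first property is clear from the assumptions. The other two follow from the formula
\[\ddc\psi=\partial_\ell A_i\,\ddc\ell_i+\partial_\ell^2A_i\,i\partial\ell_i\wedge\bar\partial\ell_i+2\operatorname{Re}\big(i\partial_x\partial_\ell A_i\wedge\bar\partial\ell_i\big)+\ddc_xA_i ,\]
in which the last term is $O(L)$.
\end{proof}

For example, this covers the factors $|s_i|^{-2a_i(x)}\big(C-\log|s_i|^2\big)^{p_i(x)}$, for arbitrary smooth functions $p_i\ge0$ and $C$ large.

\begin{thebibliography}{DDG+}
\bibitem[AL]{AL} M. Atiyah and C. LeBrun, \emph{Curvature, cones and characteristic numbers}, Math. Proc. Cambridge Philos. Soc. 155 (2013).
\bibitem[BBE+]{BBEGZ} R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Kähler-Einstein metrics and the Kähler-Ricci flow on log Fano varieties}, J. Reine Angew. Math. 751 (2019).
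\bibitem[BEGZ]{BEGZ} S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Monge-Ampère equations in big cohomology classes}, Acta Math. 205 (2010).
\bibitem[Bre]{Bre} S. Brendle, \emph{Ricci flat Kähler metrics with edge singularities}, Int. Math. Res. Not. (2013).
\bibitem[CGP]{CGP} F. Campana, H. Guenancia and M. P\u{a}un, \emph{Metrics with cone singularities along normal crossing divisors and holomorphic tensor fields}, Ann. Sci. Éc. Norm. Supér. 46 (2013).
\bibitem[dB]{dB} M. de Borbon, \emph{Kähler metrics with varying cone angles and Ricci curvature}, arXiv:2611.22603.
\bibitem[DDG+]{DDGHKZ} J.-P. Demailly, S. Dinew, V. Guedj, H. H. Pham, S. Ko\l odziej and A. Zeriahi, \emph{Hölder continuous solutions to Monge-Ampère equations}, J. Eur. Math. Soc. 16 (2014).
\bibitem[DDL]{DDL} T. Darvas, E. Di Nezza and C. H. Lu, \emph{On the singularity type of full mass currents in big cohomology classes}, Compos. Math. 154 (2018).
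\bibitem[Dem]{Dem} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. 1 (1992).
\bibitem[DS]{DS} V. Datar and J. Song, \emph{A remark on Kähler metrics with conical singularities along a simple normal crossing divisor}, Bull. Lond. Math. Soc. 47 (2015).
\bibitem[EGZ]{EGZ} P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Singular Kähler-Einstein metrics}, J. Amer. Math. Soc. 22 (2009).
\bibitem[GLZ]{GLZ} V. Guedj, C. H. Lu and A. Zeriahi, \emph{Stability of solutions to complex Monge-Ampère flows}, Ann. Inst. Fourier 68 (2018).
\bibitem[GM]{GM} R. Guyett and R. Mc Gowan, \emph{Regularity of solutions to complex Monge-Ampère equations in big classes}, arXiv:2611.23094.
\bibitem[GP]{GP} H. Guenancia and M. P\u{a}un, \emph{Conic singularities metrics with prescribed Ricci curvature: general cone angles along normal crossing divisors}, J. Differential Geom. 103 (2016).
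\bibitem[GS]{GS} B. Guo and J. Song, \emph{Schauder estimates for equations with cone metrics, II}, arXiv:1809.03116.
\bibitem[Gue]{Gue} H. Guenancia, \emph{Kähler-Einstein metrics with cone singularities on klt pairs}, Internat. J. Math. 24 (2013).
\bibitem[JMR]{JMR} T. Jeffres, R. Mazzeo and Y. Rubinstein, \emph{Kähler-Einstein metrics with edge singularities}, Ann. of Math. 183 (2016).
\bibitem[OS]{OS} G. Oliveira and R. Sena-Dias, \emph{Scalar-flat Kähler metrics with varying cone angle singularities along a divisor}, preprint.
\bibitem[P\u{a}u]{Pau} M. P\u{a}un, \emph{Regularity properties of the degenerate Monge-Ampère equations on compact Kähler manifolds}, Chin. Ann. Math. Ser. B 29 (2008).
\bibitem[Wan]{Wan} Y. Wang, \emph{On the $C^{2,\alpha}$ regularity of the complex Monge-Ampère equations}, Math. Res. Lett. 19 (2012).
\end{thebibliography}

\end{document}
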